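\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Waves and Mazur manifolds]{Distinguished waves and taut foliations on the boundaries of Mazur manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $K$ is a tunnel-number-one knot in $S^1\times S^2$, or in its connected sum with a lens space, and the exterior of $K$ is irreducible, then either the wrapping number of $K$ equals its winding number, or $K$ is persistently foliar. The foliations are built from the sequence of curves obtained by repeated surgery along Berge's distinguished waves. A shorter construction, which needs no tunnel, applies when the winding number is positive and the wrapping number exceeds it by two.

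\noindent Among the consequences:
\begin{itemize}
\item The L-space conjecture holds for the boundary of every Mazur manifold whose attaching circle has tunnel number one. Unless the circle is $S^1\times\{pt\}$, the boundary has a co-oriented taut foliation and a left-orderable fundamental group.
\item The same is true for every Mazur manifold whose attaching circle meets a nonseparating sphere in three points.
\end{itemize}

The last section describes the tunnel-number-one knots which the construction does not reach.
\end{abstract}

\maketitle

\begin{center}
{CONTENTS}
\end{center}

\noindent\textbf{Section \ref{intro})} Introduction.

\noindent\textbf{Section \ref{prelim})} Preliminaries.

\noindent\textbf{Section \ref{waves})} Wave sequences of knots in $(S^1\times S^2)\,\#\,L$.

\noindent\textbf{Section \ref{sphere})} Carrying a sphere along a wave sequence.

\noindent\textbf{Section \ref{gluing})} Branched surfaces with disjoint branch circles yield foliations.

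\noindent\textbf{Section \ref{construction})} One homologous step makes a knot persistently foliar.

\noindent\textbf{Section \ref{two})} Knots whose wrapping number exceeds their winding number by two.

\noindent\textbf{Section \ref{remaining})} The remaining knots.

\section{Introduction}\label{intro}

If $K$ is a knot in $Y=(S^1\times S^2)\,\#\,L$, where $L$ is $S^3$ or a lens space with finite fundamental group, then the \emph{winding number} $w(K)$ is the absolute value of the algebraic intersection number of $K$ with a nonseparating sphere. The \emph{wrapping number} is the least number of points in which $K$ meets such a sphere. We call $K$ \emph{coherent} if the two numbers are equal.

When $Y=S^1\times S^2$ and $w(K)=1$, adding a 2-handle to $S^1\times B^3$ along $K$, with any framing, gives a contractible 4-manifold, a \emph{Mazur manifold}. Its boundary is a homology sphere. Conway and Tosun \cite{CT} proved that this homology sphere is not a Heegaard Floer L-space unless it is $S^3$. The L-space conjecture \cite{BGW,J} asserts that an irreducible rational homology sphere fails to be an L-space if and only if it has a co-oriented taut foliation, and if and only if its fundamental group is left-orderable. So it predicts foliations and orders for the boundaries of Mazur manifolds. This paper constructs them when $K$ has tunnel number one, and when $K$ has wrapping number three.

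Following Delman and Roberts \cite{DR}, a knot with exterior $M$ and meridian $m$ is \emph{persistently foliar} if, for each slope $s\neq m$, there is a co-oriented taut foliation of $M$ which meets $\partial M$ transversely in a linear foliation of slope $s$. Each nontrivial surgery on such a knot has a co-oriented taut foliation.

\begin{thm}\textbf{\emph{Tunnel-number-one knots are coherent or persistently foliar.}}\hfill\label{main}

Suppose $K$ is a tunnel-number-one knot in $Y$ whose exterior is irreducible. If $K$ is not coherent, then $K$ is persistently foliar.
\end{thm}

\begin{thm}\textbf{\emph{Two surplus intersections suffice.}}\hfill\label{second}

Suppose $K$ is any knot in $Y$ with irreducible exterior, $w(K)\geq 1$, and wrapping number $w(K)+2$. Then $K$ is persistently foliar.
\end{thm}

\begin{cor}\textbf{\emph{The L-space conjecture for boundaries of Mazur manifolds.}}\hfill\label{mazur}

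Suppose $K\subset S^1\times S^2$ has winding number one and is not isotopic to $S^1\times\{pt\}$. Suppose also that $K$ has tunnel number one, or meets a nonseparating sphere in three points. Then every nontrivial surgery on $K$ has a co-oriented taut foliation. The boundary of each Mazur manifold with attaching circle $K$ has a co-oriented taut foliation, has left-orderable fundamental group, and is not an L-space.
\end{cor}

\begin{proof}
A sphere disjoint from $K$ separates, so it bounds a ball in $S^1\times S^2$, and $K$ does not lie in that ball. Thus the exterior of $K$ is irreducible. By the light bulb trick, $K$ does not have wrapping number one. So Theorem \ref{main} or Theorem \ref{second} applies. A homology sphere with a co-oriented taut foliation has left-orderable fundamental group \cite{CD,BB}, and is not an L-space \cite{OS,Bo,KR}.
\end{proof}

The closest earlier results concern $(1,1)$ knots, which form a special class of tunnel-number-one knots. Lyu \cite{Ly} proved that $(1,1)$ knots in $S^3$ and in lens spaces are persistently foliar if they are not L-space knots, and Lyu and Nie \cite{LN} treated $(1,1)$ knots in $S^1\times S^2$. Those papers build branched surfaces from a doubly pointed Heegaard diagram of genus one, which a general tunnel-number-one knot need not have. Theorem \ref{main} has no $(1,1)$ hypothesis, and Theorem \ref{second} has no hypothesis on the tunnel number. Li \cite{Li} showed that left-orderability implies the existence of a taut foliation in Heegaard genus two, but here no order is available beforehand.

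The starting point is Berge's theorem \cite{B} that the meridian of a tunnel-number-one knot in $Y$ is found by surgery along a distinguished wave. Repeating the surgery gives a sequence of pants decompositions of the Heegaard surface, which ends at a curve lying on a nonseparating sphere. We follow the sphere back up this sequence. Either it arrives at $K$ with all its intersections of one sign, or there is a first step at which the signs conflict. In the second case we stack up one copy of the Heegaard surface for each remaining step, and join the copies by annuli. The result is a branched surface whose branch circles are disjoint. Its two outermost cusps are the curves produced by the distinguished wave.

Several ideas are borrowed. Wave sequences are counterparts of the cabling sequences of Cho and McCullough \cite{CM}. Building surfaces through a stack of four-holed spheres goes back to Hatcher and Thurston \cite{HT}. The use of sutured manifolds, of meridional cusps, and of infinite concatenation to match holonomies is due to Gabai \cite{G83,G92}. Delman and Roberts \cite{DR,DR2} used meridional cusps to show that many knots, including many composite knots, are persistently foliar.

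\section{Preliminaries}\label{prelim}

Manifolds and surfaces are compact and orientable. Foliations are co-oriented and $C^0$, and their leaves may be made smooth by \cite{Ca}. A foliation of a knot exterior is \emph{taut} if each leaf meets a closed transversal.

The sutures $\gamma$ of a sutured manifold $(W,\gamma)$ are always annuli. The co-orientation points out of $W$ along $R_+$ and into $W$ along $R_-$. Recall that $(W,\gamma)$ is \emph{taut} if $W$ is irreducible and $R_\pm$ are incompressible and minimize the Thurston norm in their class in $H_2(W,\gamma)$.

\begin{defn}\textbf{Competitors.}\hfill

A \emph{competitor} in $(W,\gamma)$ is an embedded oriented surface $F$ without sphere components, such that $\partial F$ consists of essential circles in $\gamma$ and $[F]=[R_+]$ in $H_2(W,\gamma)$.
\end{defn}

The boundary circles of a competitor in any one suture have algebraic sum one. In particular their number is odd.

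\begin{lem}\textbf{\emph{A test for tautness.}}\hfill\label{test}

Suppose $W$ is irreducible, $R_\pm$ have no closed components, and $\chi(R_+)=\chi(R_-)$. If each competitor $F$ has no disk component and satisfies $\chi(F)\leq\chi(R_+)$, then $(W,\gamma)$ is taut.
\end{lem}

\begin{proof}
Capping inessential boundary circles and discarding spheres does not increase the norm. So the norm is realized by a competitor, and $R_\pm$ minimize it. A compression of $R_\pm$ would give a competitor of larger Euler characteristic.
\end{proof}

\begin{thm}[Gabai \cite{G83}]\label{gabai}
Suppose $(W,\gamma)$ is a connected taut sutured manifold with $R_+$ and $R_-$ nonempty. Then $W$ has a foliation such that:
\begin{enumerate}
\item it is tangent to $R_\pm$, with the given co-orientations;
\item on each suture it is the suspension of a homeomorphism of an interval;
\item each leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$.
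\end{enumerate}
\end{thm}

The next lemma is the usual ``stack of saddles'' \cite{G92}.

\begin{lem}\textbf{\emph{Two meridional cusps.}}\hfill\label{cusps}

Suppose $G=T^2\times[0,1]$ has two sutures of slope $m$ on $T^2\times\{0\}$, and $s\neq m$ is a slope. Then $G$ has a foliation with properties \emph{(1)--(3)} above which meets $T^2\times\{1\}$ transversely in a linear foliation of slope $s$.
\end{lem}

\begin{proof}
Write $G$ as the product of an annulus with a circle of slope $m$. Let $\eta$ be a linear 1-form on $T^2$ with kernel $s$. Choose a function $h$, constant on each of the circles, which vanishes near $T^2\times\{1\}$, tends to $\pm\infty$ at $R_\pm$, and is monotone across each suture. Since $\eta(m)\neq0$, the closed form $\eta+dh$ is nonsingular, and the circles are transverse to its leaves. Add $R_+$ and $R_-$ as leaves.
\end{proof}

\section{Wave sequences of knots in $(S^1\times S^2)\,\#\,L$}\label{waves}

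In this section and in Sections \ref{sphere} and \ref{construction}, $K$ is as in Theorem \ref{main} and is not coherent. Its exterior $M$ is then not a solid torus. Indeed, if it were, $K$ would be a core of a genus one splitting of $Y=S^1\times S^2$, and so coherent. Thus $\partial M$ is incompressible.

A tunnel for $K$ gives a genus two splitting $Y=H\cup_\Sigma V$ with $K\subset V$. The manifold $M=H[R]$ is obtained by adding a 2-handle to $H$ along a nonseparating curve $R\subset\Sigma$, and $R$ meets every essential disk of $H$.

A \emph{wave} based at a curve $c$ in a Heegaard diagram is an essential arc which meets the curves of the diagram only in its endpoints, both on the same side of $c$. \emph{Surgery} along the wave produces the two other boundary curves of a neighborhood of $c$ and the wave. Each of them is shorter than $c$, where length is the number of intersections with the chosen complete set of meridian disks of $H$. Call a diagram \emph{reduced} if its Whitehead graph is connected and has no cut-vertex. We use the following results.

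\begin{thm}[Berge \cite{B}]\label{berge}\hfill
\begin{enumerate}
\item A nonseparating curve $c\subset\Sigma$ which meets every essential disk of $H$ has a \emph{distinguished wave}, which appears in every reduced diagram of $c$. The two curves obtained by surgery along it do not bound disks in $H$. \emph{(Theorem 4.1 and Lemma 4.5 of \cite{B}.)}
\item If $H[c]$ is the exterior of a knot in $Y$, these two curves represent its meridian. \emph{(Theorem 5.2.)}
\item Every reduced genus two diagram of $Y$ contains a distinguished wave based at one of its two curves, and the subdiagram of that curve is reduced. This wave appears in every other reduced diagram of the same two curves. \emph{(Theorems 7.1 and 6.1.)}
\end{enumerate}
\end{thm}

A \emph{triple} is a set of three disjoint, pairwise nonparallel, nonseparating curves in $\Sigma$ which bound disks in $V$. It cuts $\Sigma$ into two pairs of pants, each of which contains one side of each curve. Its disks cut $V$ into two balls. Dually, $V$ has a theta-graph spine with one vertex in each ball and one edge $e_c$ for each curve $c$ of the triple. If $\{A,B,R\}$ is a triple containing $R$, then $K$ is isotopic to $e_A\cup e_B$.

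\begin{defn}\textbf{Wave sequences.}\hfill\label{sequence}

A \emph{wave sequence} for $R$ is a sequence of triples $\Gamma_0,\dots,\Gamma_n$, with $n\geq1$, such that:
\begin{enumerate}
\item $\Gamma_{k-1}=\{A_k,B_k,C_k\}$ and $\Gamma_k=\{A_k,B_k,R_k\}$, with $R_k$ not isotopic to $C_k$;
\item $A_{k+1}=R_k$ for $1\leq k<n$, and $R_n=R$;
\item $C_1$ bounds a disk in $H$.
\end{enumerate}
\end{defn}

So the $k$-th step replaces $C_k$ by $R_k$, and no step discards the curve introduced just before it.

\begin{lem}\textbf{\emph{Distinguished waves yield a wave sequence.}}\hfill\label{exists}

The curve $R$ has a wave sequence in which each pair $\{A_k,B_k\}$ is obtained from $R_k$ by surgery along its distinguished wave.
\end{lem}

\begin{proof}
We build the sequence backwards. Suppose $R'$ is a curve already constructed, starting with $R'=R$, and surgery along its distinguished wave yields $A$ and $B$. Then $\{A,B,R'\}$ is a triple by Theorem \ref{berge}(2). Choose meridian disks of $H$ to minimize the total length of $A\cup B$. By Whitehead's cut-vertex lemma, the diagram of $A\cup B$ is either disconnected or reduced.

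Suppose it is disconnected. Then some essential disk of $H$ misses $A\cup B$. This disk cannot separate $A$ from $B$, because neither curve bounds a disk in $H$ and $H_1(Y)$ is infinite. So there is a nonseparating disk of $H$ missing $A\cup B$. Its boundary $C$ lies in the complement of $A\cup B$, and hence also bounds a disk in $V$. It is parallel to none of $A$, $B$, $R'$. Take $\Gamma_0=\{A,B,C\}$ and stop.

Suppose the diagram is reduced. By Theorem \ref{berge}(3), one of the two curves, say $A$, has its distinguished wave disjoint from the other. Surgery along this wave yields $B$ and a curve $C$ shorter than $A$. If $C$ were isotopic to $R'$, then each of $A$, $R'$ would have a distinguished wave missing the other. By Theorem \ref{berge}(3), both waves would appear in a reduced diagram of $A\cup R'$, and each curve would be shorter than the other. So $C$ is not isotopic to $R'$. Take $\{A,B,C\}$ as the preceding triple, and continue with $A$ in place of $R'$.

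The minimal total length of the pair decreases each time, so the process stops.
\end{proof}

\begin{defn}\textbf{Homologous steps.}\hfill

Let $Q_k$ be the four-holed sphere obtained by cutting $\Sigma$ along $A_k\cup B_k$. Each of $C_k$ and $R_k$ separates the two copies of $A_k$, and also the two copies of $B_k$. There are two partitions of $\partial Q_k$ with this property. The $k$-th step is \emph{homologous} if $C_k$ and $R_k$ induce the same partition, or equivalently if $[R_k]=\pm[C_k]$ in $H_1(\Sigma)$.
\end{defn}

\section{Carrying a sphere along a wave sequence}\label{sphere}

\begin{defn}\textbf{Adapted spheres.}\hfill

A co-oriented nonseparating sphere $S\subset Y$ is \emph{adapted} to the $k$-th step if $S\cap V$ consists of $a\geq1$ disks parallel to the disk of $A_k$ and $b\geq1$ disks parallel to the disk of $B_k$, and all these disks point toward the same vertex of the spine of $\Gamma_{k-1}$.
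\end{defn}

We move spheres by pushing disks across vertices. Suppose a disk of $S\cap V$ points toward a vertex $v$, and no other disk lies between it and $v$. An isotopy of $S$ across the ball containing $v$ replaces this disk by two disks, one on each of the other edges, both pointing away from $v$.

\begin{lem}\textbf{\emph{Some step is homologous.}}\hfill\label{first}

A wave sequence for $R$ has a homologous step, and there is a sphere adapted to the first such step.
\end{lem}

\begin{proof}
The two disks bounded by $C_1$ form a nonseparating sphere. Pushing its disk in $V$ across a vertex gives a sphere adapted to the first step.

Suppose $S$ is adapted to the $k$-th step, and this step is not homologous. Then in the spine of $\Gamma_k$, the $A_k$-disks point toward one vertex $v$ and the $B_k$-disks point toward the other vertex $v'$. So $S$ meets the cycle $e_{A_k}\cup e_{B_k}$ with all intersections of one sign. Since $K$ is not coherent, $k<n$.

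The next step discards one of $A_k$, $B_k$. By symmetry, suppose it is $A_k$. Push all the $A_k$-disks across $v$. Each is replaced by an $R_k$-disk and a $B_k$-disk, both pointing toward $v'$, as the old $B_k$-disks do. The resulting sphere is adapted to step $k+1$. The lemma follows by induction.
\end{proof}

Let $j$ be the index of the first homologous step. For the rest of this section write $A,B,C$ for $A_j,B_j,C_j$. Let $S$ be adapted to the $j$-th step, with its disks pointing from the vertex $v'$ toward the vertex $v$. Let $P^+$ and $P^-$ be the pants of $\Gamma_{j-1}$ belonging to $v$ and $v'$ respectively.

Push the $A$-disk and the $B$-disk nearest $v$ across $v$ together, so that they become a single $C$-disk pointing away from $v$. Call the new sphere $S'$, and put $T=S'\cap H$. Then $T$ is a connected planar surface. Its boundary consists of $a-1$ copies of $A$, $b-1$ copies of $B$, and one copy of $C$.

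\begin{defn}\textbf{The innermost region.}\hfill\label{Xdef}

Let $X$ be $H$ cut open along $T$. The sphere $S'$ cuts $e_A$ and $e_B$ into $a+b$ segments in all. Place a suture around each segment. Then $R_-(X)$ is the union of $P^-$ with the positive side of $T$, and $R_+(X)$ is the union of $P^+$ with the negative side of $T$. Both are connected planar surfaces with $a+b$ boundary circles.
\end{defn}

\begin{lem}\textbf{\emph{The innermost region is taut.}}\hfill\label{Xtaut}

The sutured manifold $X$ is taut.
\end{lem}

\begin{proof}
A sphere in $X$ bounds a ball in $H$, and this ball cannot contain $T$. So $X$ is irreducible.

Cut $Y$ along $S'$. The result $W$ is a rational homology sphere with two balls removed. One half of $e_C$ joins $v'$ to one boundary sphere of $W$, and the other half joins $v$ to the other. Removing neighborhoods of these halves, together with $v'$ and $v$, does not change $W$. After this, each of the $a+b$ segments joins one boundary sphere to the other, and $X$ is their exterior. Hence the sutures span $H_1(X;\mathbb Q)$, and the only relation among them is that their sum is zero.

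So each component of a competitor $F$ has the same algebraic number of boundary circles in every suture. As $a+b\geq2$, no component is a disk. For some component this number is not zero, and that component has at least $a+b$ boundary circles. Thus $\chi(F)\leq 2-a-b=\chi(R_\pm(X))$, and Lemma \ref{test} applies.
\end{proof}

\section{Branched surfaces with disjoint branch circles yield foliations}\label{gluing}

In this section $M$ is any knot exterior, and $\mathcal B$ is a co-oriented branched surface without boundary in the interior of $M$. We assume its branch locus is a union of disjoint circles, along each of which two or more sheets merge into one. The \emph{sectors} of $\mathcal B$ are the surfaces obtained by cutting along these circles.

The \emph{regions} of $\mathcal B$ are the components of the exterior of a fibered neighborhood $N(\mathcal B)$. Each region is sutured, with one suture for each cusp opening into it. The \emph{region graph} has a vertex for each region. It has a directed edge for each sector, running from the region on the negative side of the sector to the region on its positive side.

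\begin{prop}\textbf{\emph{A criterion for being persistently foliar.}}\hfill\label{criterion}

Suppose that:
\begin{enumerate}
\item each sector has at least two boundary circles;
\item one region is a collar of $\partial M$ with two meridional sutures, and the other regions are taut;
\item in each region, $R_+$ and $R_-$ are nonempty and at least one of them is connected;
\item the region graph is strongly connected.
\end{enumerate}
Then the knot is persistently foliar.
\end{prop}

\begin{proof}
Fix a slope $s$ other than the meridian. Foliate the regions using Theorem \ref{gabai} and Lemma \ref{cusps}. By Lemma \ref{extend} below, these foliations extend to a foliation of $M$ which is transverse to the fibers of $N(\mathcal B)$. It remains to find closed transversals.

Within a region, a boundary leaf meets no closed transversal. So it contains an endpoint of a transverse arc from $R_-$ to $R_+$. By (3), each component of $R_-$ is therefore joined to each component of $R_+$ by a positive transverse arc.

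Now take a sector. By (4), we can travel from its positive side to its negative side along such arcs, along fibers of $N(\mathcal B)$, and along paths in leaves. Tilting the paths in leaves shows that any given fiber over the sector extends to a closed transversal. So each leaf which meets $N(\mathcal B)$ meets a closed transversal. Any other leaf lies in a region, where it meets a closed transversal or a transverse arc from $R_-$ to $R_+$. Such an arc closes up in the same way.
\end{proof}

\begin{lem}\textbf{\emph{Foliations of the regions extend.}}\hfill\label{extend}

Suppose each sector has at least two boundary circles. Suppose each region has a foliation which is tangent to $R_\pm$ and is a suspension on each suture. Then these foliations extend over $N(\mathcal B)$, transversely to its fibers.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the finite set consisting of the identity, the holonomies around the sutures, and their inverses. Call a homeomorphism $u$ of $I=[0,1]$ \emph{saturated} if it has the following description. It fixes pointwise a Cantor set containing $0$ and $1$. Each gap of the Cantor set is labeled by some $f\in\mathcal F$, and $u$ is conjugate to $f$ on that gap. Between any two gaps there are gaps with every label. All conjugacies here preserve orientation. Saturated homeomorphisms exist, and they have these properties:
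\begin{enumerate}
\item[(a)] Any two are conjugate, by a back-and-forth matching of labeled gaps.
\item[(b)] If $u$ is saturated, so is $u^{-1}$.
\item[(c)] If $u_1,\dots,u_r$ are saturated and $f_1,\dots,f_{r-1}\in\mathcal F$, then the concatenation $u_1*f_1*u_2*\dots*f_{r-1}*u_r$ is saturated.
\item[(d)] For each $r\geq2$ there are $r$ saturated homeomorphisms whose product is the identity.
\end{enumerate}
For (d), divide the gaps of a saturated $u$ into $r-1$ families, each of which contains gaps with every label between any two gaps. Let $u_i$ agree with $u$ on the $i$-th family and be the identity elsewhere. Each $u_i$ is saturated, and $u_1\cdots u_{r-1}u^{-1}=1$.

By (d), each sector $F$ has a foliation of $F\times I$, transverse to the $I$-fibers, whose holonomy around every boundary circle is saturated. The neighborhood $N(\mathcal B)$ is assembled from these pieces. Consider a branch circle along which $r$ sheets merge. On one side we see $r$ annuli with saturated holonomy, alternating with $r-1$ sutures. By (b) and (c), their union has saturated holonomy. By (a), it can be glued, leaf to leaf, to the annulus on the other side.
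\end{proof}

\section{One homologous step makes a knot persistently foliar}\label{construction}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
Take the wave sequence given by Lemma \ref{exists}, and let $j$, $T$ and $X$ be as in Section \ref{sphere}. Subsection \ref{build} below constructs a branched surface $\mathcal B\subset M$ whose regions, listed from the inside out, are
\[
X,\ Z_j,\ Z_{j+1},\ \dots,\ Z_n,\ G .
\]
Its sectors are planar and none is a disk, so condition (1) of Proposition \ref{criterion} holds. The region $G$ is a collar of $\partial M$ with the two meridional sutures $A_n$ and $B_n$. So conditions (2) and (3) follow from Definition \ref{Xdef} and Lemmas \ref{Xtaut} and \ref{Ztaut}. Consecutive regions in the list are separated by one sector which is co-oriented outward and another which is co-oriented inward. So condition (4) holds.
\end{proof}

\subsection{Building the branched surface.}\label{build}\hfill

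Regard $M$ as the union of $H$, a product $\Sigma\times[j-1,n]$ with $\Sigma\times\{j-1\}=\partial H$, a 2-handle attached along $R\times\{n\}$, and a collar $G$. \emph{Outward} means away from $H$.

For $j-1\leq k\leq n$, \emph{level $k$} is the surface $\Sigma\times\{k\}$. The triple $\Gamma_k$ divides it into two pants. One of them, $P_k^+$, will be co-oriented outward, and the other, $P_k^-$, inward. Along each curve of $\Gamma_k$ we bend both pants in the same direction, so that they merge into a vertical annulus. There are two ways to do this.
\begin{itemize}
\item The curve is \emph{rising} if the annulus runs outward. Then the cusp opens inward, and the annulus is co-oriented toward the side containing $P_k^+$.
\item The curve is \emph{falling} if the annulus runs inward. Then the cusp opens outward, and the annulus is co-oriented toward the side containing $P_k^-$.
\end{itemize}

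\smallskip\noindent\textbf{Level $j-1$.}
Put $P_{j-1}^\pm=P^\pm$. Make $A_j$ and $B_j$ rising and $C_j$ falling. The annulus falling from $C_j$ continues as the surface $T$. The $a-1$ sheets of $T$ which end on copies of $A_j$ lie between $P^-$ and $P^+$, and they merge with these pants into the annulus rising from $A_j$. The same is done at $B_j$.

The co-orientations agree, because the $A_j$-disks and $B_j$-disks of $S'$ point toward $v$, and its $C_j$-disk points away from $v$. The region inside this level is $X$, with the sutures of Definition \ref{Xdef}.

\smallskip\noindent\textbf{Level $j$.}
Continue the annuli rising from $A_j$ and $B_j$ out to level $j$. They point into the same pants of $\Gamma_{j-1}$. Since the step is homologous, they also point into the same pants of $\Gamma_j$. Call this pants $P_j^-$. Make $A_j$ and $B_j$ falling at level $j$, along these annuli, and make $R_j$ rising.

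\smallskip\noindent\textbf{Level $k$, for $j<k\leq n$.}
The curve $A_k=R_{k-1}$ is rising at level $k-1$. Continue its annulus out to level $k$, and let $P_k^-$ be the pants of $\Gamma_k$ into which it points. Make $A_k$ and $B_k$ falling at level $k$, and make $R_k$ rising.

The annulus falling from $B_k$ is then co-oriented, and it must be attached at level $k-1$, where $B_k$ is also falling. Attach it along a parallel copy of $B_k$ in the interior of one of the pants at that level. Whatever the two co-orientations are, there is exactly one smoothing compatible with them. It creates one new cusp, which opens outward.

\smallskip\noindent\textbf{Caps.}
At level $n$, do not merge the two pants along $R_n=R$. Instead, cap them with the two parallel disks of the 2-handle. The 2-handle then belongs to the region just inside level $n$. The capped pants are two annuli which meet in the cusps $A_n$ and $B_n$, and they form the inner boundary of $G$.

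If $T$ is a disk, make the corresponding change at $C_j$: cap $P^+$ and $P^-$ with two parallel copies of $T$. This leaves $X$ unchanged, and it adds a 2-handle along $C_j$ to the region just outside level $j-1$.

\smallskip
This defines $\mathcal B$. Its branch circles are disjoint. Each sector is an annulus, a pair of pants, or the planar surface $T$ when $T$ is not a disk. Let $Z_k$ be the region between levels $k-1$ and $k$.

\subsection{The regions between the levels.}\hfill

\begin{lem}\textbf{\emph{The regions between the levels are taut.}}\hfill\label{Ztaut}

Each $Z_k$ is taut, and at least one of $R_+(Z_k)$, $R_-(Z_k)$ is connected.
\end{lem}

\begin{proof}
Before any 2-handle is added, $Z_k$ is $Q_k\times I$. Its sutures are $C_k$ at the inner end, $R_k$ at the outer end, and, if $k>j$, two more. These two are the cusp $B_k$ at level $k-1$ and the cusp made by attaching the annulus beside it. Each of them is homotopic in $Z_k$ to a component of $\partial Q_k$.

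The surface $R_-(Z_k)$ consists of the pants $P_{k-1}^+$ and $P_k^-$ together with annuli, and $R_+(Z_k)$ consists of $P_{k-1}^-$ and $P_k^+$ together with annuli. So each has Euler characteristic $-2$. In each of them the two pants are joined by one side of the annulus over $A_k$. The only other component which can occur is an annulus between the two extra sutures. So one of $R_\pm(Z_k)$ is connected, and adding caps does not affect this.

There are three cases, according to the number of 2-handles in $Z_k$.

First, suppose there are none. Then $Z_k$ is a handlebody. No suture is null-homotopic, so a competitor $F$ has no disk component. The number of sutures is even, so $F$ has an even number of boundary circles, and $\chi(F)$ is even.

Suppose $\chi(F)=0$. Then every component of $F$ with boundary is an annulus. An odd number of boundary circles lie in the suture $R_k$, so some annulus joins $R_k$ to a different suture. Thus $R_k$ is homotopic in $Q_k$ to $C_k$ or to a component of $\partial Q_k$. This is impossible, since $R_k$ is nonperipheral in $Q_k$ and is not isotopic to $C_k$. Hence $\chi(F)\leq-2$, and Lemma \ref{test} applies.

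Second, suppose there is one 2-handle, attached along one of $C_k$, $R_k$. Then $Z_k$ is the exterior of a trivial two-string tangle, so it is a handlebody, and $\chi(R_\pm)=-1$. The attaching curve is the only essential curve in $Q_k$ which bounds a disk in this exterior. So no remaining suture bounds a disk, and a competitor $F$ has no disk component. The number of sutures is now odd, so $\chi(F)$ is odd. Hence $\chi(F)\leq-1$, and Lemma \ref{test} applies again.

Finally, suppose there are two 2-handles. Then $k=j=n$ and there are no sutures. Since $C_k$ and $R_k$ are distinct and induce the same partition of $\partial Q_k$, the region is the exterior of a two-component two-bridge link other than the unlink. Such an exterior is irreducible and has incompressible boundary. Its two boundary tori are $R_+$ and $R_-$, so it is taut.
\end{proof}

\begin{rem}
Only the first homologous step uses the sphere. Each later step needs nothing beyond $R_k\neq C_k$, since the annulus over $B_k$ can be attached with either co-orientation.
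\end{rem}

\section{Knots whose wrapping number exceeds their winding number by two}\label{two}

When the sphere has just one intersection of the wrong sign, one level is enough and no tunnel is needed.

\begin{proof}[Proof of Theorem \emph{\ref{second}}]
Put $w=w(K)$. Choose a nonseparating sphere $S$ and orientations so that $S$ meets $K$ in $w+1$ positive points and one negative point. Let $G$ be a collar of $\partial M$, and let $T$ be the part of $S\cap M$ outside $G$. The circles of $\partial T$ cut the inner boundary of $G$ into $w+2$ annuli, which are cyclically ordered along $K$.

Co-orient each annulus which follows a positive point away from $K$. Co-orient the annulus which follows the negative point toward $K$. Together with $T$, these annuli form a branched surface:
\begin{itemize}
\item At a positive point which follows a positive point, $T$ and the preceding annulus merge into the next annulus. The cusp opens away from $G$.
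\item At each of the other two points, the two annuli merge into $T$. The cusp opens into $G$.
\end{itemize}
So $G$ has two meridional sutures. The only other region $X$ is $M$ cut open along $T$. It is irreducible and has $w$ sutures. The surfaces $R_\pm(X)$ are connected, with Euler characteristic $-w$. The annuli give edges of the region graph in both directions. By Proposition \ref{criterion}, it is enough to show that $X$ is taut.

Let $W$ be $Y$ cut open along $S$. The sutures of $X$ are meridians of the $w$ arcs of $K$ which join the two boundary spheres of $W$. The only relation among them in $H_1(X;\mathbb Q)$ is that their sum is zero. So each component $F_0$ of a competitor has the same algebraic number $d$ of boundary circles in every suture. If $d=0$, then $F_0$ is not a disk.

Suppose $d\neq0$, as must happen for some component. Cap $F_0$ with meridian disks of $K$ to get a closed connected surface in $W$. This surface separates $W$, since $H_1(W)$ is finite. It therefore separates the two boundary spheres, and $d=\pm1$. So the number of boundary circles of $F_0$ is at least $w$ and is congruent to $w$ modulo two. Hence either $\chi(F_0)\leq-w$, or $F_0$ is planar with exactly $w$ boundary circles. In the latter case the capped surface is a nonseparating sphere in $Y$ meeting $K$ in $w$ points, contrary to hypothesis.

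Thus a competitor has no disk component and has Euler characteristic at most $-w$. By Lemma \ref{test}, $X$ is taut.
\end{proof}

\section{The remaining knots}\label{remaining}

A knot with irreducible exterior and winding number zero is never coherent. One with winding number one is coherent only if its exterior is a solid torus. So Theorem \ref{main} is a complete answer for tunnel-number-one knots of winding number at most one, and in particular for those which give Mazur manifolds.

It is not a complete answer for larger winding numbers. Some hypothesis is necessary there: every nontrivial surgery on a spherical braid in $S^1\times S^2$ is an L-space \cite{RR}, and spherical braids are coherent. Conversely, Ni and Vafaee \cite{NV} showed that spherical braids are the only knots in $S^1\times S^2$ with an L-space surgery. The present construction needs a homologous step, and it says nothing about a knot whose wave sequence has none. Such knots are coherent but need not be braids. Those which are $(1,1)$ knots fall under \cite{LN}. For the others, the following prediction of the L-space conjecture remains open.

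\begin{conj}
If a coherent tunnel-number-one knot in $S^1\times S^2$ has irreducible exterior and is not a spherical braid, then each of its irreducible nontrivial surgeries has a co-oriented taut foliation.
\end{conj}

\end{document}
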